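\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\large\bf Non-systematic quantum-gravity effects and the opacity\\
of the universe to gamma rays}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
\begin{center}
{\bf ABSTRACT}
\end{center}

\begin{quote}
Random fluctuations of dispersion relations sometimes raise the threshold for
pair production and sometimes lower it. Whether they can make the universe more
transparent has remained a model-dependent question. We answer it at leading order
in QED, letting the photon, the electron and the positron all fluctuate.
Zero-mean fluctuations never decrease the mean absorption rate in an isotropic
radiation field, whatever the photon energy, the background spectrum, the
distribution of the fluctuations or their correlation time. The same holds in the
presence of a systematic effect, if the background occupation number does not
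increase with energy. More photons can then survive only if the fluctuations have a
memory, and we determine how long it must be. For symmetric fluctuations and a
thermal background, no gain is possible with a memory shorter than $0.693$ mean
free paths, while a gain is possible beyond $\ln2=0.69315$ mean free paths.
\end{quote}

\section{Introduction}

Planck-scale deformations of dispersion relations can displace the threshold for
$\gamma\gamma\to e^+e^-$, and with it the distance from which high-energy photons
can reach us \cite{syst,review}. The deformation may be a fixed one, a
``systematic'' effect, or a random one with zero mean, a ``non-systematic''
effect \cite{ng}.

Amelino-Camelia, Ng and van Dam \cite{anv} compared the two. They argued that a
photon with many opportunities to collide will eventually meet a fluctuation that
allows its absorption. They concluded that a non-systematic explanation of
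anomalous transparency is unlikely, and that fluctuations may undo a systematic
effect. Their argument was qualitative. It also left an exception open, since a
photon that keeps one favourable fluctuation for its whole journey does survive.

Later studies computed distributions of thresholds \cite{aloisio,jank}. Aloisio
{\it et al.}\ \cite{aloisio}, assuming the ordinary cross section whenever the
reaction is allowed, found two competing effects: new absorption below the
classical threshold, and longer path lengths above it. Large fluctuations are
constrained by photon decay \cite{jank} and by arrival times \cite{vasil}, but
fluctuations too small to permit decay can still change the opacity appreciably.
Basu and Mattingly \cite{basu} objected to the threshold method itself, because
rapid fluctuations leave no sharp energy-conservation condition. Cross sections
that take the deformation into account have been computed for systematic effects
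\cite{rubtsov,carmona}.

Here we work with rates instead of thresholds, and we obtain inequalities valid for
all distributions. Let $\bar\Gamma=1/\lambda$ be the absorption rate in the absence
of fluctuations, and $N(\epsilon)$ the occupation number of an isotropic,
unpolarized background. Within the framework of Section 2 we show the following.
\begin{itemize}
\item[(i)] For a purely non-systematic effect the mean rate obeys
$\langle\Gamma\rangle\ge\bar\Gamma$, for every spectrum $N$ and every correlation time.
\item[(ii)] If $N$ is non-increasing, the same inequality holds on top of any
systematic effect that leaves the photon stable.
\item[(iii)] Symmetric fluctuations with memory length $\ell$ cannot increase the
survival probability if $N$ is non-increasing and $\ell\le\lambda/4$. For thermal
backgrounds they cannot do so if $\ell\le0.693\,\lambda$. For every background,
some such fluctuations do increase it if $\ell>\lambda\ln2$.
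\end{itemize}
To our knowledge these statements are new. They rest on convexity properties of the
pair-production rate, which are not consequences of kinematics alone. Section 2
gives the rate, Section 3 contains the proofs, and Section 4 discusses an
application and the limits of the analysis.

\section{Absorption with deformed dispersion relations}

In the rest frame of the background, and in natural units, we give a hard particle
$i=\gamma,-,+$ of momentum $p$ the energy
\begin{equation}
E_i=p+\frac{m_i^2+\delta_i(p,t)}{2p}~,
\label{disp}
\end{equation}
where $t$ is the time, or distance, along the line of flight. The functions
$\delta_i$ are arbitrary and may be correlated with one another. The scheme of
Ref.~\cite{anv} is $\delta_i=\tilde\eta_i\,p^3/E_p$, with $E_p$ the Planck energy.

We assume that the $\delta_i$ are independent of the lepton helicities and of the
background radiation. We take them to be uniform across the wave packets, and to
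contain only frequencies well below the photon energy $E$, so that they do not
create hard particles from the vacuum. They may vary much faster than the pair is
formed. The couplings are those of QED.\footnote{Minimal substitution in
(\ref{disp}) corrects the vertices only at relative order $\delta_i/mE$.}
We work at leading order in $\alpha$, $m/E$, $\epsilon/m$ and $\delta_i/mE$, where
$m$ is the electron mass and $\epsilon$ the energy of a soft photon. We do not
expand in $\delta_i/m^2$.

Let the electron carry the fraction $x$ of the momentum, and put $y=x(1-x)\le1/4$.
The deformations enter only through
\begin{equation}
\omega(x,t)=\omega_c+\frac1{4E}\left[\frac{\delta_-(xE,t)}{x}
+\frac{\delta_+((1-x)E,t)}{1-x}-\delta_\gamma(E,t)\right],\quad
\omega_c=\frac{m^2}{4Ey}~.
\label{omega}
\end{equation}
For constant $\delta_i$ this is the least soft-photon energy that can create the
pair. At $x=1/2$ it reproduces the threshold condition of Ref.~\cite{anv}.

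The probability of pair production follows from the standard high-energy treatment
of QED in an external field \cite{bks}. Choose the gauge ${\cal A}^0={\cal A}^z$,
with $z$ along the hard photon. A soft wave at angle $\theta$ is then a transverse
potential $\vec{\cal A}(t)$ of frequency $\Omega=\epsilon(1-\cos\theta)$. The leptons
have transverse kinetic momenta $\pm\vec k$, with $\vec k=\vec p-e\vec{\cal A}(t)$,
and the energy of the pair exceeds that of the photon by $k^2/2Ey+2\omega$. The
spin-summed product of two vertices is
$(2e^2/y)[(1-2y)\,\vec k\cdot\vec k'+m^2]$. With the normalization
$1/(8E^3y)$ and the phase space $E\,dx\,d^2p/(2\pi)^3$, first-order perturbation
theory gives
\begin{equation}
\begin{split}
\frac{dP}{dx}&=\frac{\alpha}{8\pi^2E^2y^2}\int d^2p\left[(1-2y)
\Big|\int dt\,\vec k\,e^{i\Phi}\Big|^2+m^2\Big|\int dt\,e^{i\Phi}\Big|^2\right],\\
\Phi(t)&=\int_0^t dt'\left[\frac{k^2}{2Ey}+2\omega(x,t')\right].
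\end{split}
\label{prob}
\end{equation}

For constant $\omega$ we denote the resulting rate per unit $x$ by $R(x,\omega)$.
If $\omega\le0$ the phase is stationary already for $\vec{\cal A}=0$, and the photon
decays:
\begin{equation}
R(x,\omega)=2\alpha\,[\,\omega_c+(1-2y)|\omega|\,]~,\qquad\omega\le0~.
\label{decay}
\end{equation}
If $\omega>0$ a soft photon must be absorbed. Put $e\vec{\cal A}=\vec w\cos\Omega t$
and $D=p^2+4Ey\omega$, and let $V$ stand for $1$ or for a component of $\vec k$. The
term of $Ve^{i\Phi}$ linear in $\vec w$ is resonant at $D=2Ey\Omega$, where its
amplitude is $-(D/2)\,\vec w\cdot\nabla_p(V/D)$. With $r=4Ey\omega/D$, the average over
the direction of $\vec w$ gives
\[
D^2\,\overline{|\vec w\cdot\nabla_p(\vec p/D)|^2}=w^2(1-2r+2r^2)~,\qquad
D^2\,\overline{|\vec w\cdot\nabla_p(1/D)|^2}=2w^2\,\frac{1-r}{D}~.
\]
A wave with $n$ photons per unit volume has $w^2=8\pi\alpha n/\epsilon$. Dividing by the
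flux $n(1-\cos\theta)$, and writing $\epsilon'=\Omega/2$ and $s=4E\epsilon'$, we find
\begin{equation}
\frac{d\sigma}{dx}=\frac{2\pi\alpha^2}{s\,y}\left[(1-2y)(1-2r+2r^2)
+2(1-r)\frac{\omega_c}{\epsilon'}\right],\qquad r=\frac{\omega}{\epsilon'}<1~.
\label{sigma}
\end{equation}
For $\delta_i=0$ this is the Breit--Wheeler cross section. When only $\delta_\gamma$
is non-zero, its integral is the known cross section of a transverse virtual
photon \cite{budnev}.\footnote{With $\kappa=-\delta_\gamma/4m^2$, $\tau=s/4m^2-\kappa$ and
$\beta^2=1-1/\tau$, the integral is
\[
\sigma=\frac{2\pi\alpha^2}{s}\left\{\left[2+\frac{2\tau(1-2\kappa)-1}{(\tau+\kappa)^2}\right]
\ln\frac{1+\beta}{1-\beta}-\left[2+\frac{2\tau(1-4\kappa)}{(\tau+\kappa)^2}\right]\beta\right\}.
\]
Eq.~(22) of Ref.~\cite{carmona} has $1-\kappa$ in place of the last $1$ in the first
numerator, and otherwise the same form. The expression given here is the one that
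agrees with Ref.~\cite{budnev}.}

An isotropic background has spectral density $\epsilon^2N(\epsilon)/\pi^2$, and
$\epsilon'$ is uniformly distributed between $0$ and $\epsilon$. Multiplying
(\ref{sigma}) by $2\epsilon'/\epsilon$ and integrating, we obtain
\begin{equation}
R(x,\omega)=\frac{\alpha^2}{\pi Ey}\,[\,(1-2y)A(\omega)+2\omega_cB(\omega)\,]~,
\qquad\omega>0~,
\label{rate}
\end{equation}
where
\begin{align}
A(\omega)&=\int_\omega^\infty d\epsilon\,\epsilon N(\epsilon)\,a(\omega/\epsilon)~,&
a(r)&=1+r-2r^2+2r\ln r~,\nonumber\\
B(\omega)&=\int_\omega^\infty d\epsilon\,N(\epsilon)\,b(\omega/\epsilon)~,&
b(r)&=r-1-\ln r~.
\label{AB}
\end{align}
Both $a$ and $b$ decrease on $(0,1]$ and vanish at $r=1$. Since $a'(1)=-1$ and
$b'(1)=0$,
\begin{equation}
A''(\omega)=N(\omega)+\int_1^\infty du\,N(\omega u)\Big(2-\frac4u\Big)~,\qquad
B''(\omega)=\frac1{\omega^2}\int_\omega^\infty d\epsilon\,N(\epsilon)~.
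\label{second}
\end{equation}
The total rate is $\Gamma[\omega]=\int_0^1dx\,R(x,\omega(x))$.

We now separate the systematic and non-systematic parts,
\[
\omega(x,t)=\bar\omega(x)+\xi(x,t)~,\qquad\langle\xi\rangle=0~,\qquad
\bar\Gamma=\Gamma[\bar\omega]~.
\]
The effect is purely non-systematic when $\bar\omega=\omega_c$. We assume throughout
that the photon is stable in the absence of fluctuations and that the background is
dilute, in the following precise sense:
\begin{equation}
\bar\omega>0~,\qquad\zeta\,(1+\rho)^2\le\frac18~,\qquad
\rho=\frac{\omega_c}{\bar\omega}~,\qquad
\zeta=\frac{4\alpha}{\pi m^2}\int_0^\infty d\epsilon\,\epsilon N(\epsilon)~.
\label{dilute}
\end{equation}
For the cosmic microwave background (CMB), $\zeta\simeq3\times10^{-21}$, so that
(\ref{dilute}) only requires $\bar\omega>2\times10^{-10}\omega_c$.

This condition lets us treat photon decay once and for all. Let a prime denote
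$\partial/\partial\omega$, and let
\[
R_{\rm tan}(x,\omega)=R(x,\bar\omega)+R'(x,\bar\omega)(\omega-\bar\omega)
\]
be the tangent at $\bar\omega$. We have $a-ra'=1-2r+2r^2\le1$ and
$2r(b-rb')=-2r\ln r\le1$. Hence
\[
R(x,\bar\omega)+\bar\omega\,|R'(x,\bar\omega)|\le\alpha\zeta\omega_c(1+\rho)~.
\]
By (\ref{dilute}), $R_{\rm tan}(x,0)\le\alpha\omega_c/8$ and
$|R'(x,\bar\omega)|\le\alpha/8$. Comparison with (\ref{decay}) gives
\begin{equation}
R(x,\omega)\ge R_{\rm tan}(x,\omega)\quad{\rm and}\quad
R(x,\omega)\ge16\,R(x,\bar\omega)\qquad{\rm for}\ \omega\le0~.
\label{decaybound}
\end{equation}

\section{Non-systematic effects and anomalous transparency}

\subsection{Wheels with a finite memory}

Ref.~\cite{anv} pictures the photon as a wheel rolling along a road with holes. If
the holes have random sizes, a large one is eventually met. If each wheel has a
random but permanent size, the large wheels get through. These are the two extremes
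of one problem, in which the wheel changes its size after a distance $\ell$. We first
solve the probabilistic part of that problem.

Suppose that $\xi$ varies slowly compared with the formation time of the pair, which
is at most of the order of a millimetre on the CMB. Faster variations are treated in
Subsection 3.2. The photon is then absorbed at the local rate
$\Gamma(t)=\Gamma[\bar\omega+\xi(\cdot,t)]$, and it survives a distance $L$ with
probability
\begin{equation}
S=\Big\langle\exp\Big(-\int_0^Ldt\,\Gamma(t)\Big)\Big\rangle~.
\label{surv}
\end{equation}
The background and the photon energy may change along the path, for example through
redshift. We say that the fluctuations have {\it memory length} $\ell$ in either of two
cases.
\begin{itemize}
\item[(a)] The random functions $\xi(\cdot,t_1),\dots,\xi(\cdot,t_n)$ are independent
whenever the $t_j$ are at mutual distances of at least $\ell$.
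\item[(b)] $\xi(\cdot,t)$ is linear in finitely many centred Gaussian processes with
$\langle\tilde\eta_i(t)\tilde\eta_j(t')\rangle=\Sigma_{ij}C(t-t')$. Here $C(0)=1$, and
$\ell=\int_{-\infty}^\infty|C|\,dt$ is the limit of its Riemann sums.
\end{itemize}
In both cases
\begin{equation}
\ln S\le\int_0^L\frac{dt}{\ell}\,\ln\big\langle e^{-\ell\,\Gamma(t)}\big\rangle~.
\label{decouple}
\end{equation}

To prove this we use a device due to Hoeffding \cite{hoeffding}. For a spacing $h$
and an offset $0\le t_0<h$, put $U(t_0)=h\sum_j\Gamma(t_0+jh)$, summed over the points
in $[0,L]$. The exponent in (\ref{surv}) is the average of $U(t_0)$ over $t_0$, so
H\"older's inequality gives
\[
\ln S\le\int_0^h\frac{dt_0}{h}\,\ln\big\langle e^{-U(t_0)}\big\rangle~.
\]
In case (a) take $h=\ell$. The expectation factorizes, and (\ref{decouple}) follows.

In case (b) we use Theorem 1(i) of Ref.~\cite{cdp}. It states that, if jointly
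Gaussian centred vectors $G_j$ have a covariance matrix bounded by $P$ times its
block-diagonal part, then
$\langle\prod_jf_j(G_j)\rangle\le\prod_j\langle f_j(G_j)^P\rangle^{1/P}$ for all
measurable $f_j\ge0$. On our grid the hypothesis holds with $P=\sum_k|C(kh)|$. This
gives (\ref{decouple}) with $Ph$ in place of $\ell$, and $Ph\to\ell$ as $h\to0$.

Eq.~(\ref{decouple}) does not yet say whether fluctuations help or hinder the photon.
A random optical depth with a given mean always transmits at least as much as a fixed
one, as is familiar for clumpy targets \cite{liu}. We must find out what the
fluctuations do to the mean, and then compare the two effects.

\subsection{Mean opacity with purely non-systematic effects}

We first show that the mean rate is an average of static rates, however fast the
fluctuations are. Let $\xi(x,t)$ be stationary in $t$, of finite variance and
continuous in mean square. It enters (\ref{prob}) only through the factor
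$\chi(t)=\exp[2i\int_0^t\xi\,dt']$, and (\ref{prob}) is a Hermitian form in $\chi$. The
correlation function of $\chi$ is continuous, positive definite and equal to $1$ at
coincident times. By Bochner's theorem,
\[
\langle\chi(t)\chi^*(t')\rangle=\int\mu_x(d\nu)\,e^{2i\nu(t-t')}
\]
for a probability measure $\mu_x$. The average of (\ref{prob}) is therefore the
$\mu_x$-average of the same expression with the constant value
$\omega=\bar\omega+\nu$. The golden-rule rate is
\begin{equation}
\langle\Gamma\rangle=\int_0^1dx\int\mu_x(d\nu)\,R(x,\bar\omega+\nu)~.
\label{conv}
\end{equation}
Since $\dot\chi=2i\xi\chi$, differentiation at $t=t'$ gives
\begin{equation}
\int\nu\,\mu_x(d\nu)=\langle\xi\rangle=0~,\qquad
\int\nu^2\mu_x(d\nu)=\langle\xi^2\rangle~.
\label{moments}
\end{equation}
These are the line shape and moment rules of spectroscopy \cite{kubo}. For slow
fluctuations $\mu_x$ is the distribution of $\xi$. For fast ones it is very different,
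as the objection of Ref.~\cite{basu} would lead one to expect, but its mean is still
zero, and that is all we shall need.

The same is true if $\xi$ is a quantum operator. Let the gravitational degrees of
freedom have Hamiltonian $H$ in the presence of the photon and $H+2\xi$ in the
presence of the pair. For an eigenstate $|n\rangle$ of $H$ with eigenvalue $H_n$, the
golden rule gives (\ref{conv}) with $\mu_x$ the spectral measure of $(H+2\xi-H_n)/2$ in
that state. Its mean is $\langle n|\xi|n\rangle$, so the first relation in
(\ref{moments}) holds in any mixture of eigenstates with $\langle\xi\rangle=0$.

It remains to prove that the rate lies above its tangent:
\begin{equation}
R(x,\omega)\ge R_{\rm tan}(x,\omega)\qquad\mbox{for all real }\omega~.
\label{tangent}
\end{equation}
This is not automatic, because $A$ need not be convex. We prove it for every $N\ge0$
under the condition
\begin{equation}
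(1-2y)\,\bar\omega\le\omega_c~,
\label{cond}
\end{equation}
which includes the purely non-systematic case. For $\omega\le0$ it is contained in
(\ref{decaybound}). For $\omega>0$ write the bracket in (\ref{rate}) as
\[
(1-2y)\,(A+2\bar\omega B)+2\,[\,\omega_c-(1-2y)\bar\omega\,]\,B~.
\]
The second term is convex, by (\ref{second}) and (\ref{cond}). In the first,
\[
A+2\bar\omega B=\int d\epsilon\,\epsilon N(\epsilon)\,F(\omega/\epsilon)~,
\]
where $F=a+2\bar rb$ for $r\le1$, $F=0$ for $r\ge1$, and $\bar r=\bar\omega/\epsilon$. It
suffices to show that each $F$ lies above its tangent at $\bar r$.

If $\bar r>1$ the tangent is zero, and $F\ge0$. If $\bar r<1$, put $g(r)=\ln r-r$.
From (\ref{AB}), $F(r)=1-\bar r+(r-\bar r)[1+2g(r)]$ for $r\le1$. Therefore
\begin{equation}
F(r)-F(\bar r)-F'(\bar r)(r-\bar r)=2\,(r-\bar r)\,[\,g(r)-g(\bar r)\,]\ge0~,
\label{key}
\end{equation}
because $g$ increases on $(0,1]$. In particular the tangent is not positive at $r=1$.
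Its slope $1+2g(\bar r)$ is negative, so it also lies below $F$ for $r>1$. This proves
(\ref{tangent}).

Inserting (\ref{tangent}) in (\ref{conv}) and using (\ref{moments}), we obtain
\begin{equation}
\langle\Gamma\rangle\ge\bar\Gamma~.
\label{main}
\end{equation}
{\it A purely non-systematic effect never lowers the mean absorption rate in an
isotropic background.} This is statement (i). It holds at every energy, so the longer
path lengths found in Ref.~\cite{aloisio} above threshold do not occur for photons once
the rate is computed from the deformed dispersion relations. It is also non-trivial for
fluctuations that never allow the photon to decay.

Isotropy cannot be dropped. For a monochromatic beam the cross section rises as the
square root of the distance from threshold. It is concave there, and small
fluctuations reduce its mean.

\subsection{Systematic and non-systematic effects together}

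A systematic effect that raises the threshold may violate (\ref{cond}), and then
(\ref{main}) can fail. For a narrow spectral line at $\epsilon_0>\bar\omega$,
Eq.~(\ref{second}) gives
\[
R''(x,\bar\omega)\propto(1-2y)\Big(\frac2{\bar\omega}-\frac4{\epsilon_0}\Big)
+\frac{2\omega_c}{\bar\omega^2}~.
\]
If (\ref{cond}) is violated, this is negative for $\epsilon_0$ close to $\bar\omega$.
Thus (\ref{cond}) is exactly the condition under which (\ref{tangent}) holds for all
spectra.

Such examples need an occupation number that increases somewhere. Suppose instead that
$N$ is non-increasing, which means that the specific intensity grows no faster than
$\epsilon^3$. This is true of black bodies, of falling power laws, of the fit
$N\propto\epsilon^{0.64}/(e^{\epsilon/T}-1)$ to the far-infrared background
\cite{fixsen}, and of their sums. In the integral for $A''$ in (\ref{second}), drop the
positive part $u>2$, and use $N(\omega u)\le N(\omega)$ in the rest:
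\begin{equation}
A''(\omega)\ge N(\omega)\left[1-\int_1^2du\Big(\frac4u-2\Big)\right]
=(3-4\ln2)\,N(\omega)\ge0~.
\label{convex}
\end{equation}
Hence $R$ is convex for all $\omega>0$. Together with (\ref{decaybound}), this gives
(\ref{tangent}) and (\ref{main}) for every $\bar\omega$ allowed by (\ref{dilute}), which
is statement (ii). {\it For such backgrounds, fluctuations can only work against a
systematic gain in transparency at the level of the mean rate.} Ref.~\cite{anv}
described this as a possibility; it is in fact the rule.

\subsection{The critical memory length}

We return to the survival probability. Assume that the fluctuations are symmetric,
that is, that $\xi(\cdot,t)$ and $-\xi(\cdot,t)$ have the same distribution. At a given
$t$ with $\bar\Gamma>0$, put
\[
c=\ell\,\bar\Gamma~,\qquad X=\Gamma[\bar\omega+\xi]/\bar\Gamma~,\qquad
Y=\Gamma[\bar\omega-\xi]/\bar\Gamma~,
\]
so that $\langle e^{-\ell\Gamma}\rangle=\frac12\langle e^{-cX}+e^{-cY}\rangle$.
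Whenever (\ref{tangent}) holds we have $X+Y\ge2$, and therefore
\begin{equation}
\langle e^{-\ell\Gamma}\rangle\le\tfrac12\,(1+e^{-2c})~.
\label{weak}
\end{equation}
This bound is useful for large $c$, but it still allows a small gain. To exclude any
gain we need the stronger inequality
\begin{equation}
X^{1/q}+Y^{1/q}\ge2
\label{Pq}
\end{equation}
for some $q>1$. We prove it with $q=4/3$ when $N$ is non-increasing. We prove it with
$q=4$ when $N$ is of {\it thermal type}, meaning a positive superposition of
exponentials $e^{-\epsilon/T}$. The CMB and all sums of diluted black bodies are of
thermal type.

It is enough to show that $R^{1/q}$ is convex for $\omega>0$. Indeed, we then have
\[
R(x,\bar\omega+\xi)^{1/q}+R(x,\bar\omega-\xi)^{1/q}\ge2R(x,\bar\omega)^{1/q}
\]
when both arguments are positive. When one is not, the same follows from
(\ref{decaybound}), since $2^q\le16$. Minkowski's inequality in the variable $x$ then
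gives (\ref{Pq}).

Minkowski's inequality also shows that non-negative functions $f$ with $f^{1/q}$ convex
are closed under positive superposition. We may thus treat $A$ and $B$ separately, and
take $N$ to be a single step or a single exponential. Where $f$ is smooth and positive,
the condition to be checked is $ff''\ge(1-1/q)f'^2$.

\medskip
{\it Non-increasing backgrounds, $q=4/3$.} Since $B''$ is non-increasing,
\[
\tfrac12B'(\omega)^2=\int_\omega^\infty(-B')B''\le B''(\omega)B(\omega)~,
\]
which is more than is needed. For $A$, take $N=1$ below $\epsilon_0$ and $N=0$ above.
For $\omega<\epsilon_0$ put $Z=\epsilon_0/\omega=e^v$. Then
\begin{align*}
A/\omega^2&=\tfrac12Z^2+3Z-\tfrac72-2(Z+1)v~,\\
-A'/\omega&=(2Z+4)v-5(Z-1)~,\qquad A''=2Z-1-4v~.
\end{align*}
It follows that
\begin{align*}
\frac{4AA''-A'^2}{\omega^2}&=4Z^3-(3+4v+4v^2)Z^2+(10-36v+16v^2)Z-11+24v+16v^2\\
&=\sum_{n\ge2}\frac{d_n}{n!}\,v^n~,
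\end{align*}
with $d_2=2$ and, for $n\ge3$,
\[
d_n=4\cdot3^n-(n^2+n+3)\,2^n+16n^2-52n+10~.
\]
The values of $d_3,\dots,d_8$ are $-14$, $14$, $66$, $310$, $1626$, $7662$. All later ones
are positive, because $4(3/2)^n\ge n^2+n+3$ for $n\ge6$. The series is therefore at least
$v^2\Pi(v)$, where
\[
\Pi(v)=1-\tfrac73v+\tfrac7{12}v^2+\tfrac{11}{20}v^3+\tfrac{31}{72}v^4
+\tfrac{271}{840}v^5+\tfrac{1277}{6720}v^6~.
\]
For $v\ge0$ we have $\Pi''\ge7/6$. Also $\Pi(0.65)>0.009$ and $|\Pi'(0.65)|<0.02$. Hence
$\Pi>0.009-\frac37(0.02)^2>0$. So $A^{3/4}$ is convex below $\epsilon_0$. It decreases to
zero there and vanishes beyond, so it is convex for all $\omega>0$.

\medskip
{\it Backgrounds of thermal type, $q=4$.} Take $N=e^{-\epsilon}$, in units of $T$. Then
$B''=e^{-\omega}/\omega^2$ is the Laplace transform of a positive measure, and so is $B$.
The Cauchy--Schwarz inequality gives $BB''\ge B'^2$.

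For $A$, integrate (\ref{second}) twice from infinity. For any real $z$, with
$Q(u)=1-\sqrt3\,z/u+z^2/u^2>0$, this gives
\[
A''+\sqrt3\,zA'+z^2A=e^{-\omega}Q(1)+\int_1^\infty du\,e^{-\omega u}\,Q(u)\Big(2-\frac4u\Big)~.
\]
As in (\ref{convex}), drop the part $u>2$ and use $e^{-\omega u}\le e^{-\omega}$ in the
rest. The right-hand side is then at least
\[
e^{-\omega}\left[(3-4\ln2)-\sqrt3\,(2\ln2-1)\,z+\tfrac12z^2\right].
\]
This is positive for all $z$, since $3(2\ln2-1)^2<0.448$ and $2(3-4\ln2)>0.454$. Hence
$4AA''\ge3A'^2$, as required.

\medskip
{\it From (\ref{Pq}) to the survival probability.} Lowering $X$ or $Y$ increases
$e^{-cX}+e^{-cY}$, so we may assume equality in (\ref{Pq}). We must then bound
\[
W(u)=e^{-c(1+u)^q}+e^{-c(1-u)^q}~,\qquad0\le u\le1~.
\]
The sign of $W'$ is opposite to that of
\[
K(u)=(q-1)\ln\frac{1+u}{1-u}-c\,[\,(1+u)^q-(1-u)^q\,]~.
\]
For $q=4/3$ the logarithm is at least $2u$, and the bracket is at most $2qu$. At $c=1/4$
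this gives $K\ge0$, so that $W\le W(0)$.

For $q=4$ take $c=0.693$. The function
$K/u=6\sum_{k\ge0}u^{2k}/(2k+1)-8c(1+u^2)$ is convex in $u^2$. It is positive at $u=0$.
It is negative at $u=0.9$, where $3\ln19<8.84$ and $c(1.9^4-0.1^4)>9.03$. On $[0,0.9]$,
therefore, $W$ first decreases and then increases. For $u\ge0.9$,
\[
W\le1+e^{-9}<1.00013<2e^{-0.693}=W(0)~.
\]
Again $W\le W(0)$ throughout.

We have shown that $\langle e^{-c_*X}\rangle\le e^{-c_*}$, with $c_*=1/4$ for
non-increasing $N$ and $c_*=0.693$ for $N$ of thermal type. For $c<c_*$, Jensen's
inequality gives $\langle e^{-cX}\rangle\le\langle e^{-c_*X}\rangle^{c/c_*}\le e^{-c}$.
For $c>c_*$ we have $\langle e^{-cX}\rangle\le e^{-c_*}$. Combining this with
(\ref{decouple}) and (\ref{weak}), we arrive at
\begin{equation}
-\ln S\ \ge\ \int_0^L\frac{dt}{\ell}\,\max\left\{\min(\ell\bar\Gamma,\,c_*)~,\ \
\ln\frac2{1+e^{-2\ell\bar\Gamma}}\right\}.
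\label{final}
\end{equation}
For a purely non-systematic effect, (\ref{final}) also holds for an arbitrary spectrum
with $c_*=0$. {\it If $\ell\le c_*\lambda$ along the path, then
$S\le\exp(-\int\bar\Gamma\,dt)$, whatever the amplitude of the fluctuations.}

Conversely, take a homogeneous background and $L=n\ell$. Let $\delta_\gamma$ fluctuate by
$\pm\delta_0$, with signs chosen independently and with equal probability in $n$
consecutive intervals of length $\ell$. This is a symmetric fluctuation with memory
length $\ell$. Counting only the photons that always receive the negative sign,
\[
S\ge2^{-n}\exp\big(-L\,\Gamma[\bar\omega+\delta_0/4E]\big)~.
\]
As $\delta_0$ grows the rate in the exponent tends to zero, exponentially fast on the
CMB, and the right-hand side tends to $2^{-L/\ell}$. This exceeds $e^{-L/\lambda}$ whenever
$\ell>\lambda\ln2$, which completes the proof of (iii). The example also shows that
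(\ref{final}) is attained asymptotically for $\ell\gg\lambda$.

Without symmetry a weaker bound remains. Let
$\Gamma_1=\max\{0,\int dx\,R_{\rm tan}(x,\bar\omega+\xi)\}$. When (\ref{tangent}) holds,
$\Gamma\ge\Gamma_1$. Moreover $\langle\Gamma_1\rangle\ge\bar\Gamma$ and
$\langle\Gamma_1^2\rangle\le\bar\Gamma^2+\Delta^2$, where $\Delta^2$ is the variance of
$\int dx\,R'(x,\bar\omega)\,\xi$. Using $e^{-z}\le1-z+z^2/2$ for $z\ge0$ in
(\ref{decouple}), we get
\[
-\ln S\ge\int_0^Ldt\left[\bar\Gamma-\tfrac12\,\ell\,(\bar\Gamma^2+\Delta^2)\right].
\]
At fixed variance, any reduction of the optical depth vanishes at least linearly with
$\ell$.

\section{Closing remarks}

The two scenarios contrasted in Ref.~\cite{anv} are separated by a definite length. For
symmetric fluctuations on a thermal background it lies between $0.693\,\lambda$ and
$\lambda\ln2$. A non-systematic effect that is to let more photons through must
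therefore persist over astronomical distances. Decorrelation on a microscopic scale
makes the mean rate the relevant quantity, and by (\ref{main}) that rate is not reduced.

As an illustration, consider the $300$~TeV event that the Carpet-3 collaboration has
tentatively associated with GRB~221009A \cite{carpet}, at redshift $0.151$ and
$L>550$~Mpc. Suppose that the effect is purely non-systematic and symmetric. Keep only
the CMB, the term $A$ and the range $1/4\le x\le3/4$ in (\ref{rate}). With
$a(r)\ge(1-r)/2$ and $N\ge e^{-\epsilon/T}$ we find
\[
\bar\Gamma\ge\frac{\alpha^2T^2}{2\pi E}\,e^{-4m^2/3ET}>\frac1{0.6~{\rm Mpc}}~,
\]
and the bound is stronger at earlier times. The second entry in (\ref{final}), divided by
$\ell$, decreases with $\ell$. Hence $S<3\times10^{-17}$ for every memory length up to
$10$~Mpc. This holds for any amplitude, any energy dependence of the $\delta_i$, and any
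correlation among the three particles.

Our results have limits. They are leading-order statements about the framework of
Section 2, which excludes deformed vertices and fluctuations that deflect the particles
or create them from the vacuum. For general non-increasing spectra we have located the
critical length only between $\lambda/4$ and $\lambda\ln2$. Finally, we have treated
photons and not cosmic rays. The identity (\ref{key}) and the positivity of $3-4\ln2$ are
properties of the pair-production cross section, and they need not have counterparts
for a resonant process such as photopion production.

\end{document}
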